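\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{TheoremABC}{Theorem}
\renewcommand{\theTheoremABC}{\Alph{TheoremABC}}
\newtheorem{CorollaryABC}[TheoremABC]{Corollary}
\newtheorem{QuestionABC}[TheoremABC]{Question}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
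\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title{Linear spaces of compatible Feigin--Odesskii brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a linear space of Feigin--Odesskii Poisson brackets of type $q_{n,k}$ has dimension
at most $10$ whenever $\gcd(n,k+1)^2\le n$. More precisely, the parametrized pencils through a given
bracket form a finite cover of a $10$-dimensional space of Weierstrass equations. The bound is
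attained infinitely often. Some restriction on $(n,k)$ is necessary: we construct linear spaces
of type $q_{4d,2d-1}$ of dimension greater than $d^2/4$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$.

To a stable bundle $\VV$ of rank $k$ and degree $n$ on an elliptic curve $E$, Feigin and Odesskii
attach a Poisson bracket on $\P\Ext^1(\VV,\OO)\simeq\P^{n-1}$, well defined up to a factor (see
\cite{FO,P98}). It is called an FO bracket of type $q_{n,k}$. Only the residue of $k$ modulo $n$
matters, and $k=n-1$ gives the zero bracket, so we assume $0<k<n-1$. The generic rank of the
bracket is $n-c$, where
\[ c:=\gcd(n,k+1). \]

FO brackets occur in linear spaces of Poisson bivectors, that is, in spaces of pairwise
\emph{compatible} brackets. Odesskii and Wolf \cite{OW} found such spaces of dimension $9$ for
$k=1$. Hua and Polishchuk \cite{HP} obtained them from anticanonical systems on surfaces carrying
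an exceptional pair $(\OO,\VV)$. They also found $10$-dimensional spaces for
$(n,k)=(3f_{2m-1},f_{2m-3})$, where $f_i$ are the Fibonacci numbers (see also \cite{NP}).
Polishchuk and Rains \cite{PR} showed that this construction gives a $5$-dimensional space for
every $(n,k)$. In the opposite direction, Markarian and Polishchuk classified compatible pairs for
$k=1$ in \cite{MP1} and for $(n,k)=(5,2)$ in \cite{MP2}; in the latter case the maximal dimension
is $6$. Both classifications rest on explicit projective geometry of the degeneracy loci.
Here we give an upper bound valid for almost all $(n,k)$, and show that no uniform bound holds
for all $(n,k)$.

Let $V$ be an $n$-dimensional vector space, let $G=\SL(V)$, and let
\[ \XX=\XX_{n,k}\subset W:=H^0\big(\P V,{\textstyle\bigwedge}^2T\big) \]
be the cone of all FO brackets of type $q_{n,k}$, for all curves $E$ and all identifications
$V\simeq\Ext^1(\VV,\OO)$. By a \emph{linear space of type $q_{n,k}$} we mean a linear subspace of
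$W$ whose general element lies in $\XX$. All the spaces mentioned above are of this kind.

\begin{TheoremABC}\label{A}
There are $G$-invariant polynomials $g_2$ and $g_3$ on $W$, homogeneous of degrees $4$ and $6$,
such that for every $\Pi\in\XX$ the following holds.
\begin{enumerate}
\item[$(i)$] The elliptic curve of $\Pi$ is $y^2=4x^3-g_2(\Pi)x-g_3(\Pi)$.
\item[$(ii)$] The stabilizer of $\Pi$ in $G$ is finite, and the fiber of
$(g_2,g_3)\colon\ov{\XX}\to\A^2$ through $\Pi$ is the orbit $G\Pi$.
\end{enumerate}
\end{TheoremABC}

The two polynomials are traces of powers of an operator on $\End(V)$ depending linearly on $\Pi$.
Part (i) is an analog of Fisher's formula for the Jacobian of a genus one normal curve \cite{Fi}.
It was known that $\Pi$ determines $E$ and has no nonzero Poisson vector fields (see \cite{HP,PR}).

For $\Pi\in\XX$ consider the closed cone
\[ \CC(\Pi):=\{\Pi'\in W \mid \Pi+t\Pi'\in\ov{\XX}\ \text{ for all } t\}. \]
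The polynomials $g_2(\Pi+t\Pi')$ and $g_3(\Pi+t\Pi')$ define a Weierstrass equation over $\P^1$ with
the fiber $E$ at $t=0$. The $4+6$ coefficients of positive powers of $t$ give a morphism
\[ w\colon\ \CC(\Pi)\to\A^{10}. \]

\begin{TheoremABC}\label{B}
Assume that $c^2\le n$. Then for every $\Pi\in\XX_{n,k}$ the morphism $w$ is finite and
surjective. In particular, $\dim\CC(\Pi)=10$.
\end{TheoremABC}

Thus, every rational elliptic surface with a section and a fiber $E$ is the Weierstrass model of
a pencil through $\Pi$, and the Weierstrass equation determines the pencil up to finitely many
choices. No assumption is made on the degenerate members of the pencil.

The proof never examines these members. By homogeneity, it is enough to rule out pencils along
which $g_2$ and $g_3$ are constant. Such a pencil produces a nonzero nilpotent operator $A$ on $V$ with
$A^2\Pi=0$. We then look at the extension $\wt\VV$ of $\VV$ by $\OO$ corresponding to a generic
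vector in the image of the last nonzero power of $A$. A valuation argument on the
Grothendieck--Springer resolution of a Harder--Narasimhan stratum shows that $\wt\VV$ is
semistable. A dimension count in the conormal Lie algebra then gives $c^2>n$. The use of conormal
Lie algebras to obstruct compatibility comes from \cite{MP1,MP2}.

\begin{CorollaryABC}\label{C}
If $\gcd(n,k+1)^2\le n$, then every linear space of type $q_{n,k}$ has dimension at most $10$.
\end{CorollaryABC}

The hypothesis holds for all $k$ if $n$ is prime, and for all $n$ if $k=1$. For a given $n$ it fails
for at most $O(n^{1/2+\epsilon})$ values of $k$, since $(k+1)/n$ must then have denominator
less than $\sqrt n$. It holds for $(6,1)$, $(15,2)$ and all the other Fibonacci pairs above, for which
$c$ divides $6$. So the bound is attained for infinitely many $(n,k)$.

\begin{TheoremABC}\label{D}
Assume that $n$ divides $(k+1)^2$, and set $d=c^2/n$. Then every $\Pi\in\XX_{n,k}$ lies in a linear
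space of type $q_{n,k}$ of dimension $1+\lfloor d^2/4\rfloor$, and $w$ is not finite if $d\ge2$.
In particular, for $(n,k)=(4d,2d-1)$ one gets dimension $1+\lfloor n^2/64\rfloor$.
\end{TheoremABC}

So Theorem~\ref{B} fails already for $c^2=2n$, and Corollary~\ref{C} fails for $q_{28,13}$. The
construction is a homogeneous version of the argument shift, which is known to produce
\emph{linear} brackets compatible with these $q_{n,k}$ (see \cite{KLO,OS}).

We do not determine the exact maximal dimension in the situation of Theorem~\ref{D}. We also leave
open the pairs $(n,k)$ covered by neither theorem.

\begin{QuestionABC}
Does Theorem~\ref{B} hold whenever $n$ does not divide $(k+1)^2$?
\end{QuestionABC}

\section{Generalities}

\subsection{FO brackets and conormal Lie algebras}\label{FO-sec}

Fix a trivialization of $\omega_E$. Let $F_1,F_2$ be simple objects of $D^b(E)$ with
$\Hom(F_1,F_2)=V$, so that $V^*=\Ext^1(F_2,F_1)$. We use the same letter for a nonzero vector
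$x\in V$ and for its image in $\P V$, and we identify $T_x^*\P V$ with $x^\perp\subset V^*$. By
\cite[Lemma~2.1]{HP}, for $(F_1,F_2)=(\VV,\OO[1])$ the FO bracket is the Massey product
\begin{equation}\label{MP-eq}
\Pi_x(\xi)=MP(x,\xi,x)\in V/\C x,\qquad \xi\in x^\perp .
\end{equation}
Autoequivalences preserve Massey products, so \eqref{MP-eq} defines an FO bracket for every such
pair. Its type $k\in(\Z/n)^*$ is a complete invariant of the $\SL_2(\Z)$-orbit of the pair of
classes $[F_1],[F_2]\in\Z^2$.

The \emph{conormal Lie algebra} at $x$ is $\fg_x:=\ker\Pi_x\subset T_x^*\P V$. Its bracket is
$[\xi,\eta]=d\big(\Pi(\wt\xi,\wt\eta)\big)_x$, where $\wt\xi,\wt\eta$ are any $1$-forms extending
$\xi,\eta$. Let
\[ 0\to\OO\xrightarrow{\ \iota\ }\wt\VV_x\xrightarrow{\ \pi\ }\VV\to0 \]
be the extension with the class $x$. We use the following result of Gorodetsky and Markarian
\cite{GM} (see also \cite[Section~2.3]{MP2}).

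\begin{Theorem}\label{con-thm}
The map $a\mapsto\pi a\iota$ gives an isomorphism of Lie algebras $\End(\wt\VV_x)/\C\simeq\fg_x$.
In particular, $\rk\Pi_x=n-\dim\End(\wt\VV_x)$.
\end{Theorem}

The Serre dual of this map is the Kodaira--Spencer map $\zeta\mapsto\iota\zeta\pi$ from $T_x\P V$
to the traceless part of $\Ext^1(\wt\VV_x,\wt\VV_x)$. Hence the Kodaira--Spencer map is surjective
and vanishes on the image of $\Pi_x$. In particular, $x\mapsto\wt\VV_x$ is a smooth morphism to the
stack of bundles with determinant $\det\VV$.

\subsection{Formula in terms of the elliptic $r$-matrix}\label{r-sec}

The computation below is a limiting case of the relation between Massey products and Belavin's
$r$-matrix found in \cite{P02}.

Let $E=\C/\Lambda$, with the coordinate $z$. Take $(F_1,F_2)=(\WW^\vee,\OO_0)$, where $\WW$ is
stable of rank $n$, so that $V=\WW|_0$. The bundle of traceless endomorphisms of $\WW$ has no
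cohomology. So for every $X\in\mathfrak{sl}(V)$ it has a unique meromorphic section $L_X$, regular
away from $0$, of the form
\[ L_X(z)=X/z+r(X)+O(z) \]
in a fixed trivialization near $0$. We set $r(\id)=0$.

\begin{Lemma}\label{r-lem}
Up to a nonzero factor, the FO bracket is given, for $\xi,\eta\in x^\perp$, by
\begin{equation}\label{r-eq}
\Pi_x(\xi,\eta)=\eta\big(r(x\ot\xi)\,x\big).
\end{equation}
\end{Lemma}

\begin{proof}
The class $\xi\in\Ext^1(\OO_0,\WW^\vee)$ is represented by $\WW'=\WW^\vee+\OO\cdot\xi/z$. To compute
\eqref{MP-eq} one lifts $x\colon\WW^\vee\to\OO_0$ to a map $\WW^\vee\to\WW'$, extends $x$ to a map
$\WW'\to\OO_0$, and composes the two. The transpose of $L_{x\ot\xi}$ is such a lift. Since $\xi(x)=0$,
pairing with $x$ and evaluating at $z=0$ is such an extension. The composition is
$(L_{x\ot\xi}\,x)(0)=r(x\ot\xi)x$.
\end{proof}

Denote by $\Pi(\Lambda)$ the bracket normalized by \eqref{r-eq}. For a fixed $k$ it is well defined up
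to the action of $G$, and $\Pi(\lambda\Lambda)=\lambda^{-1}\Pi(\Lambda)$. Thus $\XX$ is the union of the
orbits $G\,\Pi(\Lambda)$.

Now let $\Lambda=\Z+\Z\tau$. Sections of $\mathcal End(\WW)$ can be identified with matrix functions
such that
\[ L(z+1)=DL(z)D^{-1},\qquad L(z+\tau)=SL(z)S^{-1}. \]
Here $De_a=e^{2\pi ima/n}e_a$ and $Se_a=e_{a+1}$ in a basis $(e_a)_{a\in\Z/n}$ of $V$. The integer $m$,
$0<m<n$, is coprime to $n$ and records $\deg\WW$ modulo $n$, so $k\mapsto m$ is a bijection
of $(\Z/n)^*$.

The residue theorem for $\tr(L_XL_Y)$ shows that $r$ is skew with respect to the trace form. Hence,
for arbitrary $\xi,\eta\in V^*$, formula \eqref{r-eq} defines a quadratic bivector $\widehat\Pi$ on $V$.
Its divergence is a traceless operator commuting with $D$ and $S$, so it vanishes. Thus
$\widehat\Pi$ is the unique divergence-free quadratic lift of $\Pi$.

We write $(\!(u)\!)=u-\lfloor u\rfloor-\frac12$ for $u\notin\Z$, and $(\!(u)\!)=0$ for $u\in\Z$.

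\begin{Lemma}\label{coef-lem}
\begin{enumerate}
\item[$(i)$] The bivector $\widehat\Pi$ is holomorphic in $\tau$, and as $\operatorname{Im}\tau\to\infty$ it
tends to
\[ 2\pi i\sum_{a,b}\ell_{ab}\,x_ax_b\,\eta_a\xi_b,\qquad
\ell_{ab}=(\!(m(a-b)/n)\!)-(\!((a-b)/n)\!). \]
\item[$(ii)$] For $k\ne n-1$ one has $\ell_{a,a\pm1}\neq0$, and the coefficient of
$x_0^2\,\xi_{-1}\eta_1$ in $\widehat\Pi$ is nonzero for all $\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $0<\alpha<1$ set
\[ \varphi_\alpha(z)=\frac{2\pi i\,e^{2\pi i\alpha z}}{e^{2\pi iz}-1}=\frac1z+2\pi i\,(\!(\alpha)\!)+O(z). \]
This function decays exponentially as $\operatorname{Im}z\to\pm\infty$. For a matrix unit $e_{ab}$ with
$a\ne b$ we have
\[ L_{e_{ab}}(z)=\sum_{l\in\Z}\varphi_\alpha(z-l\tau)\,e_{a+l,b+l},\qquad \alpha\equiv m(a-b)/n \bmod\Z. \]
Hence $r(e_{ab})\to2\pi i\,(\!(m(a-b)/n)\!)\,e_{ab}$. For $X=e_{bb}-e_{b+1,b+1}$ we have
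\[ L_X(z)=-\frac{2\pi i}{n}\id+\sum_{l\in\Z}\pi\big[\cot\pi(z-l\tau)-\cot\pi(z-l\tau+\tau)\big]e_{b+l,b+l}. \]
Hence $r(X)\to\pi i(e_{bb}+e_{b+1,b+1})-\frac{2\pi i}n\id$. Together with $r(\id)=0$ this gives
$r(e_{bb})\to-2\pi i\sum_a(\!((a-b)/n)\!)\,e_{aa}$. Substituting these limits into \eqref{r-eq} proves (i).

(ii) The coefficient in question is $f(-\tau)$, where $f(z)=\sum_l\varphi_{m/n}(z-ln\tau)$. This function
satisfies $f(z+1)=e^{2\pi im/n}f(z)$ and $f(z+n\tau)=f(z)$, and it has a single simple pole modulo
$\Z+\Z n\tau$, at $z=0$. So it has a single zero, at $z=-m\tau$, and the coefficient vanishes only
for $m=1$. For $k=n-1$ the bracket is zero (see \cite[Section~2.2]{HP}), so this is the value of $k$
corresponding to $m=1$. For all other $k$ we have $m\ne1$, which gives both assertions.
\end{proof}

\subsection{Unstable strata}\label{strata-sec}

Let $Z\subset\P V$ be a connected component of the locus where $\wt\VV_x$ has a given
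Harder--Narasimhan type with at least two factors. For $x\in Z$ we have
$\wt\VV_x\simeq\bigoplus_a\HH_a$, where the $\HH_a$ are semistable and numbered by increasing slope. Set
\[ \fn_x:=\bigoplus_{a<b}\Hom(\HH_a,\HH_b)\subset\fg_x . \]
Since the family $\wt\VV_x$ is versal (with fixed determinant), the standard description of
Harder--Narasimhan strata applies. Namely, $Z$ is smooth and locally closed, its conormal bundle $\NN$ has
fibers $\fn_x$, and $x\mapsto(\HH_a)$ is a smooth map to the stack of tuples of semistable bundles
with total determinant $\det\VV$. As $\fn_x\subset\fg_x$, the subvariety $Z$ is Poisson. So the Hamiltonian
vector field $H_f$ of a local function $f$ on $\P V$ acts on $\NN$ by the Lie derivative.

The differential of the determinant is the trace. Therefore, for a suitable translation invariant
$1$-form $\omega$ on $\Pic(E)$, its pull-back under $\det\HH_a\colon Z\to\Pic(E)$ is
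\begin{equation}\label{det-eq}
(\det\HH_a)^*\omega=\id_{\HH_a}\in\fg_x/\fn_x\subset T^*_xZ .
\end{equation}

Let $\wt Z$ be a connected component of the variety of pairs consisting of a point $x\in Z$ and a
Jordan--H\"older filtration in each $\HH_a$. The map $\wt Z\to Z$ is proper and generically finite.
Denote all the stable factors by $\EE_1,\dots,\EE_u$. The pull-back of $\NN$ to $\wt Z$ has a filtration
by subbundles with quotients
\[ \NN_{ij}=\Hom(\EE_i,\EE_j),\qquad \mu(\EE_i)<\mu(\EE_j). \]
We order these quotients so that each term of the filtration is a two-sided ideal in the algebra of
endomorphisms of $\wt\VV_x$ preserving the chosen flag.

\begin{Lemma}\label{Springer-lem}
The variety $\wt Z$ is smooth, and $\Pi|_Z$ lifts to a regular Poisson bivector on it. The fields $H_f$
preserve the filtration of $\NN$. For every local generator $\sigma$ of one of the line bundles
$\det\NN_{ij}$, there is a regular vector field $v_\sigma$ on the corresponding open subset of $\wt Z$ such that
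\[ \Lie_{H_f}\sigma=v_\sigma(f)\,\sigma \]
for all local functions $f$ on $\P V$. The fields $v_\sigma$ and the Hamiltonian vector fields of local functions
on $\wt Z$ generate $T\wt Z$.
\end{Lemma}

\begin{proof}
Semistable bundles of a fixed slope form a category equivalent to that of torsion sheaves on $E$.
So their stacks are \'etale locally of the form $[\mathfrak{gl}_l/\GL_l]$, and $\wt Z\to Z$ is a
smooth pull-back of a product of Grothendieck--Springer resolutions. (The condition on the determinant
plays no role here, since it can be removed by tensoring with $\Pic^0(E)$.)

Let $B\simeq E^{u-1}$ be the variety of possible tuples $(\det\EE_i)$, and let $\mathfrak S$ be the group
permuting the factors of equal slope. Let $Z^{\rm reg}\subset Z$ be the open set where
$\sum_a\dim\End(\HH_a)=u$. The standard properties of the Grothendieck--Springer resolution give the
following:
\begin{itemize}
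\item the maps $\wt Z\to B$ and $Z^{\rm reg}\to B/\mathfrak S$ are smooth;
\item the preimage $\wt Z^{\rm reg}$ of $Z^{\rm reg}$ is a component of $Z^{\rm reg}\times_{B/\mathfrak S}B$;
\item the complement of $\wt Z^{\rm reg}$ in $\wt Z$ has codimension at least $2$.
\end{itemize}

By Section~\ref{FO-sec}, $\Pi$ is tangent to the fibers of $Z^{\rm reg}\to B/\mathfrak S$, and its rank on
$Z^{\rm reg}$ is $n-u-\dim\fn_x=\dim Z-\dim B$. So it lifts to a nondegenerate section of
$\bigwedge^2T_{\wt Z/B}$ over $\wt Z^{\rm reg}$. This section and its inverse extend across
codimension $2$. Hence Hamiltonian vector fields generate $T_{\wt Z/B}$.

Consider the dense open set where the $\EE_i$ are pairwise nonisomorphic. There $\wt Z\to Z$ is \'etale.
The local analytic functions $z_l$ with $dz_l=(\det\EE_l)^*\omega$ are Casimirs, and $dz_l=\id_{\EE_l}$
modulo $\fn_x$, as in \eqref{det-eq}. The terms of our filtration are ideals of $\fg_x$. On $\NN_{ij}$ the
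subalgebra $\fn_x$ acts by zero and $dz_l$ acts by $\delta_{lj}-\delta_{li}$. These weights are pairwise
distinct, so each term is determined by its weights, counted with multiplicities. Hamiltonian flows
preserve $\fg$, $\fn$ and the $z_l$, so they preserve the filtration.

The map $f\mapsto\Lie_{H_f}\sigma/\sigma$ is a derivation vanishing on the ideal of $Z$, so it defines a
rational vector field $v_\sigma$ on $\wt Z$. It takes regular values on regular functions from $Z$, and
\[ v_\sigma(z_l)=\rk(\NN_{ij})\,(\delta_{lj}-\delta_{li}). \]
Hence $v_\sigma$ is regular on $\wt Z^{\rm reg}$, and so on $\wt Z$. Since there are at least two slopes,
the same formula shows that the images of the $v_\sigma$ span $TB$.
\end{proof}

\section{Pencils of FO brackets}

\subsection{Proof of Theorem \ref{A}}

The divergence-free lift of an element of $W$ is a tensor in
$S^2V^*\ot\bigwedge^2V\subset\End(V)\ot\End(V)$. Using the trace form, we view it as an operator $R$ on
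$\End(V)$. Then $\tr R^h$ is a $G$-invariant polynomial of degree $h$ on $W$.

By Section~\ref{r-sec} and Lemma~\ref{coef-lem}\,(i), the value at $\Pi(\Lambda)$ of any invariant
polynomial of degree $h$ is a modular form of weight $h$ for $\SL_2(\Z)$. At the cusp, up to a nonzero
factor, $R$ multiplies $e_{ab}$ by $\ell_{ab}$ for $a\ne b$, and acts on diagonal matrices by the real
skew-symmetric matrix $\ell=(\ell_{ab})$. So for even $h$ the constant term of $\tr R^h$ is a nonzero
multiple of
\[ \sum_{a,b}\ell_{ab}^h+\tr(\ell^h). \]
For $h=4$ this number is positive. For $h=6$ it is negative, because
\[ -\tr(\ell^6)=\tr\big((\ell\ell^t)^3\big)\ge\sum_a\Big(\sum_b\ell_{ab}^2\Big)^3>\sum_{a,b}\ell_{ab}^6 . \]
The last inequality is strict since every row of $\ell$ has at least two nonzero entries, by
Lemma~\ref{coef-lem}\,(ii). The spaces of modular forms of weights $4$ and $6$ are $1$-dimensional. So
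suitable multiples $g_2$ of $\tr R^4$ and $g_3$ of $\tr R^6$ take at $\Pi(\Lambda)$ the classical values
$g_2(\Lambda)$ and $g_3(\Lambda)$. This proves (i). It also shows that on $\ov\XX$ every invariant
polynomial is a polynomial in $g_2$ and $g_3$.

The Lie algebra of the stabilizer of $\Pi$ is normalized by $D$ and $S$. If it is nonzero, it contains a
nonscalar matrix $D^aS^b$. After changing the basis of $\Lambda$ we can assume that this matrix is a power
of $D$, say $e_a\mapsto\zeta^ae_a$ with $\zeta\ne1$. As an element of the Lie algebra, it acts on the
monomial of Lemma~\ref{coef-lem}\,(ii) with the eigenvalue $\zeta+\zeta^{-1}-2\neq0$, which is a
contradiction. So the stabilizer is finite.

The stabilizer acts irreducibly on $V$, so it lies in no proper parabolic subgroup of $G$. By Kempf's theorem
\cite{Ke}, the orbit $G\Pi$ is then closed. Let $\Pi_1\in\ov\XX$ have the same $g_2$ and $g_3$ as $\Pi$. Then
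all invariants agree on $\Pi_1$ and $\Pi$, so $G\Pi\subset\ov{G\Pi_1}$. Since $\dim G\Pi=\dim G$, the two
orbits coincide. \qed

\subsection{Operators with $A^2\Pi=0$}\label{A-sec}

The main step towards Theorem~\ref{B} is the following result. Here $A^2\Pi$ means the result of applying
twice the action of $A\in\mathfrak{sl}(V)$ on $W$.

\begin{Theorem}\label{key-thm}
Let $\Pi\in\XX_{n,k}$. If $A^2\Pi=0$ for some nonzero $A\in\mathfrak{sl}(V)$, then $c^2\ge n+2$.
\end{Theorem}

We fix such an $A$ until the end of Section~\ref{ss-sec}. Its semisimple part annihilates $\Pi$, so $A$ is
nilpotent by Theorem~\ref{A}\,(ii). Include $A$ in an $\mathfrak{sl}_2$-triple, and let
$V=\bigoplus_{i=-p}^pV_i$ be the weight decomposition, where $AV_i\subset V_{i+2}$ and $V_p\ne0$. Then
$p\ge1$, $A^{p+1}=0$ and $V_p=A^pV$. Set
\[ P:=\P V_p,\qquad j:=\dim V_p=\dim V_{-p}. \]

\begin{Lemma}\label{weight-lem}
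Let $x$ be a generic point of $P$.
\begin{enumerate}
\item[$(i)$] One has $\rk\Pi_x\le2j-2$.
\item[$(ii)$] The Lie algebra $\fg_x$ has a $j$-dimensional abelian subalgebra $J$, which consists of
ad-nilpotent elements and is normalized by $[\fg_x,\fg_x]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In any finite-dimensional $\mathfrak{sl}_2$-module the kernel of $A^2$ lies in weights $\ge-1$. So all
weights of $\Pi$ are $\ge-1$. Complete $x$ to a weight basis of $V$, and let $y_a$ be the corresponding
affine coordinates centered at $x$. A coordinate corresponding to a vector of $V_i$ has weight
$p-i\in[0,2p]$. The coordinates of positive weight cut out $P$. Our condition on $\Pi$ says that
\begin{equation}\label{wt-eq}
\text{all monomials of }\{y_a,y_b\}\text{ have weight at least }\operatorname{wt}(y_a)+\operatorname{wt}(y_b)-1.
\end{equation}

(i) By \eqref{wt-eq}, the conormal space $N_{P,x}^\vee$ is isotropic for $\Pi_x$. It has codimension
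$j-1$ in $T^*_x\P V$.

(ii) Let $J$ be spanned by the differentials of the $j$ coordinates of weight $2p$. Since $2p\ge2$,
condition \eqref{wt-eq} shows that $J\subset\fg_x$ and that $J$ strictly raises the weight filtration of
$\fg_x$. So $J$ is abelian and ad-nilpotent. It also shows that $\fg_x\cap N^\vee_{P,x}$ normalizes $J$.
Finally, the rank of $\Pi$ is constant on $P$ near $x$, so any $\xi,\eta\in\fg_x$ extend to $1$-forms lying
in $\ker\Pi$ along $P$. Then $\Pi(\wt\xi,\wt\eta)$ vanishes on $P$. Hence
$[\fg_x,\fg_x]\subset N^\vee_{P,x}$.
\end{proof}

\subsection{The unstable case}

\begin{Proposition}\label{unst-prop}
For a generic point $x\in P$ the bundle $\wt\VV_x$ is semistable.
\end{Proposition}

\begin{proof}
Suppose that the generic point of $P$ lies in a stratum $Z$ as in Section~\ref{strata-sec}. Choose a
homogeneous polynomial $q$, not identically zero on $P$, such that in the affine open set $X_0=\{q\neq0\}$ the
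subset $Z\cap X_0$ is closed and contains $P\cap X_0$. Let $I\subset R_0:=\OO(X_0)$ be the ideal of $Z\cap X_0$.

The expression $e(y,s)=s^p\exp(A/s)\,y$ is polynomial in $s$, and $e(y,0)=A^py$. Consider the smooth
affine variety
\[ \YY:=\{(y,s)\in\P V\times\A^1\mid q(e(y,s))\ne0\}, \]
with the morphism $e\colon\YY\to X_0$. The map $(e,s)$ identifies $\{s\ne0\}$ with
$X_0\times(\A^1\setminus0)$, and $e$ sends the fiber $\{s=0\}$ to $P$. So for $R_1:=\OO(\YY)$ we have
\[ R_0[s]\subset R_1\subset R_0[s^{\pm1}],\qquad I\subset sR_1. \]
In the coordinates $(y,s)$ the bivector $\Pi$ becomes $\exp(-A/s)\Pi=\Pi-s^{-1}A\Pi$. Thus,
\begin{equation}\label{reg-eq}
s\Pi\ \text{ is a regular bivector on the fibers of }\YY\to\A^1.
\end{equation}
Let $\ZZ\subset\YY$ be the closure of $(Z\cap X_0)\times(\A^1\setminus0)$. Its ideal is
$R_1\cap I[s^{\pm1}]$.

\medskip\noindent
\emph{Step 1. The variety $\ZZ$ meets the fiber $\{s=0\}$.}
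Choose a $1$-form $\alpha$ on $X_0$ whose pull-back to $Z$ is $\sum_aa\,(\det\HH_a)^*\omega$, and set
$\theta_0=\Pi(\alpha,\cdot)$. Since $P$ is rational, the maps $\det\HH_a$ are constant on $P\cap X_0$. So
$\alpha$ pulls back to zero on $P$, and the relative form $e^*\alpha$ is divisible by $s$. By
\eqref{reg-eq}, $\theta_0$ extends to a derivation of $R_1$ annihilating $s$.

By \eqref{det-eq}, at a point $x\in Z\cap X_0$ the covector $\alpha_x$ equals $\sum_aa\,\id_{\HH_a}$ modulo
$\fn_x$. Hence $\theta_0(R_0)\subset I$, and $\theta_0$ acts $\OO_Z$-linearly on $I/I^2$, with the positive
integer eigenvalues $b-a$. The eigenvalues on the symmetric powers $I^l/I^{l+1}$ are then positive integers
as well. So for each $l$ there is a polynomial $\chi$ with $\chi(0)\ne0$ and
$\chi(\theta_0)I\subset I^{l+1}$.

If $\ZZ$ misses the fiber, there is $F\in R_1\cap s^{-l}I[s]$, for some $l$, with $F\equiv1\bmod sR_1$. Then
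$\chi(\theta_0)F\equiv\chi(0)\bmod sR_1$. On the other hand,
$\chi(\theta_0)F\in s^{-l}I^{l+1}[s]\subset sR_1$. Since the fiber is nonempty, this is a contradiction.

\medskip\noindent
\emph{Step 2. An upper bound.}
Let $\Delta$ be an irreducible component of $\ZZ\cap\{s=0\}$. The field $K=\C(\wt Z)(s)$ is a finite
extension of $\C(\ZZ)$. Choose a prime divisor over $\Delta$ on the normalization of $\ZZ$ in $K$. Let
$\OO_K$ be its local ring, and let $|\cdot|$ be the corresponding absolute value. Since $R_0/I\subset\OO_K$ and
$\wt Z\to Z$ is proper, $\OO_K$ dominates the local ring of a scheme point $\wt z\in\wt Z$.

The vector field $A$ on $\P V$ has no zeros with $A^py\ne0$. So we can choose a rational function
$\phi(y)$, regular at the generic point of $\Delta$, such that $A\phi$ is invertible there. Then $|\phi|\le1$
and $|A\phi|=1$. We let vector fields on $\wt Z$ act on $K$ with $s$ fixed, and claim that
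\begin{equation}\label{bound-eq}
|\zeta(\phi)|\le|s|^{-1}\quad\text{for every vector field $\zeta$ on $\wt Z$ regular at $\wt z$.}
\end{equation}

By \eqref{reg-eq}, the vector field $\theta=sH_\phi$ is regular on $\YY$ at the generic point of
$\Delta$. It is tangent to $\ZZ$ and annihilates $s$. By Seidenberg's theorem \cite{Se}, it lifts to the
normalization of $\ZZ$, where it is logarithmic along $\{s=0\}$. Logarithmic vector fields stay
logarithmic on finite covers. Hence
\begin{equation}\label{log-eq}
|\theta f|\le|f|\quad\text{for all }f\in K.
\end{equation}

It is enough to check \eqref{bound-eq} on the generators from Lemma~\ref{Springer-lem}. If $\zeta=H_f$,
with $f$ regular at $\wt z$, then $\zeta(\phi)=-s^{-1}\theta f$, and \eqref{log-eq} applies. Now let
$\zeta=v_\sigma$. The operator $\Lie_\theta$ on $\Omega_{\YY/\A^1}\ot K$ preserves the lattice
$\Omega_{\YY/\A^1}\ot\OO_K$, the subspace $\NN\ot K$, and the filtration of this subspace. So it preserves the
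induced lattice in $\det\NN_{ij}\ot K$. Write this lattice as $\OO_K\cdot f\sigma$. Then
$\theta f/f+s\,v_\sigma(\phi)\in\OO_K$, and \eqref{log-eq} gives $|s\,v_\sigma(\phi)|\le1$. This proves
\eqref{bound-eq}.

\medskip\noindent
\emph{Step 3. A contradiction.}
Complete a uniformizer $\varpi$ of $\OO_K$ to a system of \'etale coordinates. Multiplying
$\varpi\pa_\varpi$ by a unit, we get a derivation $\delta$ of $K$ such that $\delta s=s$ and $|\delta f|<1$
for all $f\in\OO_K$. Write
\[ \delta=s\pa_s+\upsilon, \]
where $\pa_s$ annihilates $\C(\wt Z)$. Then $\upsilon$ is a vector field on $\wt Z$ with coefficients in $K$,
and $|\upsilon f|=|\delta f|<1$ for all $f$ regular at $\wt z$. So its coefficients in a local frame of
$T\wt Z$ at $\wt z$ have absolute value $<1$, and \eqref{bound-eq} gives
\[ |\upsilon\phi|<|s|^{-1}. \]
On the other hand, in the coordinates $(x,s)$ our function is $\phi(\exp(-A/s)x)$. Hence
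$s\pa_s\phi=s^{-1}A\phi$ has absolute value $|s|^{-1}$. Since $|\delta\phi|<1$, we get
$|\upsilon\phi|=|s|^{-1}$, a contradiction.
\end{proof}

\subsection{The semistable case}\label{ss-sec}

\begin{Lemma}\label{tors-lem}
Let $T$ be a torsion sheaf of length $c$ on a smooth curve, and let $\fz=\End(T)$. Let $J\subset\fz/\C$ be
an abelian subalgebra, consisting of ad-nilpotent elements and normalized by $[\fz,\fz]$. Then
$2\dim J\le c^2-\dim\fz$.
\end{Lemma}

\begin{proof}
Let $\wt J\subset\fz$ be the preimage of $J$. Its elements are ad-nilpotent. It is abelian, since a
commutator has trace zero on $H^0(T)$.

Assume first that $T=\bigoplus_a\OO/z^{\lambda_a}$ is supported at one point, and let $m_i$ be the number
of summands of length $i$. Let $\mathfrak r$ be the Jacobson radical of $\fz$, so that
$\fz/\mathfrak r=\prod_i\mathfrak{gl}_{m_i}$. The image of $\wt J$ in $\mathfrak{gl}_{m_i}$ is abelian and is
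normalized by $\mathfrak{sl}_{m_i}$, so it consists of scalars. There are nonzero maps between any two
summands of $T$, so ad-nilpotency forces the scalars for different $i$ to be equal. Thus
$\wt J=\C\oplus(\wt J\cap\mathfrak r)$.

Now compare the following sums over ordered pairs $(a,b)$:
\[ \dim\mathfrak r=\sum_{a,b}\big(\min(\lambda_a,\lambda_b)-\delta_{\lambda_a\lambda_b}\big),\qquad
\frac{c^2-\dim\fz}2=\sum_{a,b}\frac{\min(\lambda_a,\lambda_b)\,(\max(\lambda_a,\lambda_b)-1)}2 . \]
A term of the first sum exceeds the corresponding term of the second only when
$\{\lambda_a,\lambda_b\}=\{1,2\}$, and then it exceeds it by $\frac12$. Hence
\[ \dim\mathfrak r\le\tfrac12(c^2-\dim\fz)+m_1m_2. \]

For $X\in\fz$, take the diagonal block of $X$ on the summands of length $2$, and let $\psi(X)$ be the
coefficient of $z$ in its trace. The skew form $\psi([X,Y])$ is nondegenerate on the
$2m_1m_2$-dimensional subspace of $\mathfrak r$ formed by the maps between summands of lengths $1$ and $2$.
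So the isotropic subspace $\wt J\cap\mathfrak r$ has codimension at least $m_1m_2$ in $\mathfrak r$.
This proves the lemma for $T$ supported at one point.

In general, let $T$ have components of lengths $c_1,\dots,c_h$ at distinct points. Applying the above to the
projections of $\wt J$, we get
\[ 2\dim\wt J\le2h+\sum_ic_i^2-\dim\fz . \]
It remains to note that $c^2-\sum_ic_i^2\ge2(h-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key-thm}]
Let $x$ be a generic point of $P$. By Proposition~\ref{unst-prop}, the bundle $\wt\VV_x$ is semistable. It has
rank $k+1$ and degree $n$, so an autoequivalence takes it to a torsion sheaf $T$ of length $c$. By
Theorem~\ref{con-thm}, $\fg_x\simeq\fz/\C$ for $\fz=\End(T)$. Now Lemmas~\ref{weight-lem}
and~\ref{tors-lem} give
\[ n-\dim\fz=\rk\Pi_x\le2j-2\le c^2-\dim\fz-2. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{B} and Corollary \ref{C}}

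\begin{proof}[Proof of Theorem~\ref{B}]
The components of $w$ are homogeneous of positive degrees on the closed cone $\CC(\Pi)$. So to prove that $w$ is
finite it is enough to show that $w^{-1}(0)=\{0\}$.

Suppose $w(\Pi')=0$ and $\Pi'\ne0$. By Theorem~\ref{A}\,(ii), the line $\Pi+t\Pi'$ lies in $G\Pi$, and the map
$G\to G\Pi$ is finite \'etale. Since $\A^1$ is simply connected,
\[ \Pi+t\Pi'=g(t)\,\Pi \]
for a nonconstant morphism $g\colon\A^1\to G$. Set $M(t)=g^{-1}\dot g\in\mathfrak{sl}(V)[t]$.
Differentiating twice, we get $(\dot M+M^2)\Pi=0$. Let $A\ne0$ be the leading coefficient of $M$. The
coefficient of $t^{2\deg M}$ in this identity is $A^2\Pi$. So $A^2\Pi=0$, which contradicts
Theorem~\ref{key-thm}.

It remains to show that the image of $w$ is dense. A point of $\A^{10}$ is a pair of polynomials
$G_2(t),G_3(t)$ of degrees at most $4$ and $6$, with $G_i(0)=g_i(\Pi)$. For a general such pair
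the discriminant has $12$ simple zeros. Indeed, any Weierstrass equation with this property has a
fiber isomorphic to $E$, which we can move to $t=0$, and then we can rescale.

The corresponding surface is a smooth rational elliptic surface with irreducible fibers. It is a blow-up of
$\P^2$ at nine points, and all its curves of negative self-intersection are $(-1)$-curves. Contracting four of the
exceptional curves, we get a del Pezzo surface $Y$ of degree $4$. The fibers become an anticanonical
pencil $f+tf'$ on $Y$.

By \cite[Theorem~A]{PR}, there is an exceptional pair $(\OO_Y,\VV_Y)$, where $\VV_Y$ is a bundle of rank $k$
and anticanonical degree $n$. By \cite[Theorem~4.4]{HP}, it gives a linear map
$\kappa\colon H^0(Y,\omega_Y^{-1})\to W$, which sends the equation of a smooth curve to an FO bracket of type
$q_{n,k}$ associated with that curve.

By Theorem~\ref{A}\,(i), the polynomials $g_i(\kappa(f+tf'))$ and $G_i(t)$ define the same $j$-invariant. It has
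degree $12$ as a function of $t$, so
\[ g_2(\kappa(f+tf'))=\lambda^4G_2(t),\qquad g_3(\kappa(f+tf'))=\lambda^6G_3(t) \]
for some constant $\lambda\neq0$. Rescaling $\kappa$, we can assume that $\lambda=1$. By
Theorem~\ref{A}\,(ii), after applying an element of $G$ we have $\kappa(f)=\Pi$. Then
$\kappa(f')\in\CC(\Pi)$ maps to the given point of $\A^{10}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
A linear space of type $q_{n,k}$ lies in $\ov\XX$ and contains some $\Pi\in\XX$. So it is contained in
$\CC(\Pi)$, which has dimension $10$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

Set $N=n/c$. Our assumption means that $n$ divides $c^2$, so $d$ is an integer and $c=Nd$. The class
$[\OO[1]]-[\VV]\in\Z^2$ is $c$ times a primitive vector, so an autoequivalence takes it to the class of a
torsion sheaf of length $c$. Up to a common shift, this autoequivalence takes $(\VV,\OO[1])$ to a pair of
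stable bundles of rank $N$ whose degrees differ by $c=Nd$. Such a pair has the form $(F,F\ot\mathcal M)$,
where $\mathcal M$ is a line bundle of degree $d$. Separating scalar and traceless endomorphisms of $F$, we get
\[ V=U\oplus V',\qquad U=H^0(\mathcal M),\qquad V'=H^0(\mathcal End_0(F)\ot\mathcal M),\qquad \dim U=d. \]

Represent covectors by $(0,1)$-forms $\Xi$ with values in $\mathcal End(F)\ot\mathcal M^{-1}$, compatibly with this
decomposition. Up to a sign, the Massey product \eqref{MP-eq} at $L\in V$ is $\alpha L-L\beta$, where
$\bar\pa\alpha=L\Xi$ and $\bar\pa\beta=\Xi L$. The scalar parts of $\alpha$ and $\beta$ can be chosen equal, and
then they cancel. On traceless parts the operator $\bar\pa$ is invertible. Set
\[ b(\psi,\psi')=\int_E\tr\big(\bar\pa^{-1}\psi_0\cdot\psi'_0\big)\wedge dz, \]
where the subscript $0$ denotes the traceless part. Then, up to a factor, $\Pi$ is induced by the quadratic
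bivector
\begin{align*}
\widehat\Pi_L(\Xi,\Xi')&=b(L\Xi,L\Xi')-b(\Xi L,\Xi'L)\\
&=\tfrac12\,b(L\Xi+\Xi L,\,[L,\Xi'])+\tfrac12\,b([L,\Xi],\,L\Xi'+\Xi'L).
\end{align*}

A commutator vanishes if one of its arguments is scalar. The traceless part of an anticommutator
vanishes if both arguments are scalar. Hence every nonzero component of the tensor $\widehat\Pi$ has at most one
index in $U$ or $U^*$. Extend an operator $A\in\End(U)$ with $A^2=0$ by zero on $V'$. Then $A^2\Pi=0$, so
\[ \Pi+A\Pi=\exp(A)\,\Pi\in G\Pi\subset\XX . \]

Choose a subspace $U_1\subset U$ of dimension $\lfloor d/2\rfloor$, and let
$\fa=\Hom(U/U_1,U_1)\subset\End(U)$. All elements of $\fa$ have square zero, so $\Pi+\fa\Pi\subset G\Pi$.
Thus $\C\Pi+\fa\Pi$ is a linear space of type $q_{n,k}$. The map $A\mapsto A\Pi$ is injective by
Theorem~\ref{A}\,(ii), and $\Pi\notin\fa\Pi$ since $0\notin G\Pi$. So this space has dimension
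$1+\dim\fa=1+\lfloor d^2/4\rfloor$. Finally, $\fa\Pi\subset w^{-1}(0)$, so $w$ is not finite for $d\ge2$. \qed

\end{document}
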